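\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\expe}[1]{\mathbb{E}\left[#1\right]}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\title{Yule's ``Nonsense Correlation'': The Variance as a Sum of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Ernst--Shepp--Wyner formula for the variance of the empirical correlation $\theta$ of two independent Wiener processes. In the cosine basis, a change of sign removes every cross term from $\expe{\theta^2}$ and leaves
\[
\expe{\theta^2}=\sum_{k=1}^\infty\left(\int_0^\infty \sqrt{\frac{u}{\sinh u}}\;\frac{u\,du}{u^2+\pi^2k^2}\right)^2 .
\]
Summing under the integral sign gives their double integral. The proof needs no joint transform, no rotation of the paths and no change of variables. We also give a short proof of their formula for all even moments, correcting a factor of $2$, and identify its implicit coefficients as moments of one bounded random variable.
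\end{abstract}

\section{Introduction}

How large should we expect the sample correlation of two unrelated series to be? For independent, identically distributed observations of finite variance, it tends to zero as the sample grows. In 1926, Yule (\cite{Yule}) found that the answer is quite different when the observations are partial sums: the correlation remains widely spread over $[-1,1]$. He called this ``nonsense'' correlation. The authors of \cite{GN} met the same effect in regression, and the author of \cite{Ph86} showed that the sample correlation of two independent random walks converges in law to
\begin{equation}\label{theta}
\theta=\frac{C}{\sqrt{AB}},\qquad A=\int_0^1\widetilde W_1^2\,dt,\quad B=\int_0^1\widetilde W_2^2\,dt,\quad C=\int_0^1\widetilde W_1\widetilde W_2\,dt .
\end{equation}
Here $W_1,W_2$ are independent Wiener processes and $\widetilde W_i(t)=W_i(t)-\int_0^1W_i(s)\,ds$. The law of $\theta$ is symmetric, so its odd moments vanish.

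Ernst, Shepp and Wyner (\cite{ESW}) expressed the variance of $\theta$ as a double integral, with numerical value about $.2405$, and gave an implicit formula for every even moment. They compute the joint Laplace transform of $(A,B,C)$ as a Fredholm determinant, derive from it a generating function for the moments, and extract the coefficients through several changes of variables.

The shortest derivation of the double integral that we know of is in \cite{ERZ}. Its authors factor the joint transform by rotation invariance, which expresses it through the eigenvalues of a $2\times2$ matrix of parameters. They then differentiate twice in the off-diagonal parameter and integrate over the other two. They omit the differentiation as tedious; the authors of \cite{EHV} carry it out for Gaussian random walks. More recently, the author of \cite{Pillai} used rotation invariance to obtain the density of $\theta$ and a series for its moments, referring to \cite{ESW,ERZ} for the double integral.

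Our observation is that the variance requires neither the joint law of $(A,B,C)$ nor rotation invariance. The correlation is the inner product of two \emph{independent} unit vectors. Its second moment therefore depends only on the covariance of each vector, and this covariance is diagonal in the cosine basis. The problem reduces to a one-dimensional Gaussian integral for a single path.

The tools are classical. Orthogonal expansions were applied to spurious regression in \cite{Ph98}, the Laplace transform of $A$ is that of the Cram\'er--von Mises law (\cite{AD}), and writing a denominator as a Laplace integral is a standard device (see \cite{Sawa,ERZ}). The covariance of a normalized Gaussian vector is known as its spatial sign covariance, and in finite dimensions the integral for its eigenvalues appears in \cite[Proposition 3]{DTV}. We have not found these facts combined to give the variance of $\theta$. For the higher moments we do use rotation invariance, as in \cite{ERZ,Pillai}, and we say below which steps are theirs.

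In \S\ref{sec2}, we expand the two paths and compute the one transform that we need. In \S\ref{sec31}, we prove the main result of \cite{ESW}, namely that $\expe{\theta^2}$ equals
\begin{equation}\label{main}
\int_0^\infty\! du_1\int_0^{u_1}\!\sqrt{\frac{u_1u_2}{\sinh u_1\sinh u_2}}\;\frac{u_1u_2}{u_1^2-u_2^2}
\left(\frac{1-u_1\coth u_1}{u_1^2}-\frac{1-u_2\coth u_2}{u_2^2}\right)du_2 .
\end{equation}
That proof is complete at the end of \S\ref{sec31}. In \S\ref{sec32}, we prove the formula for all even moments. In \S\ref{sec33}, we recover the two remaining theorems of \cite{ESW}, on which none of our other proofs depend.

\section{Two facts needed for the moments of $\theta$}\label{sec2}

In \S\ref{sec21}, we write $A$, $B$ and $C$ as sums over independent normal variables. In \S\ref{sec22}, we relate these sums to the two functions in Equation (\ref{main}).

\subsection{Expanding the paths}\label{sec21}

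For $k\ge1$, let
\[
a_k=\int_0^1W_1(t)\sqrt2\cos(\pi kt)\,dt,\qquad b_k=\int_0^1W_2(t)\sqrt2\cos(\pi kt)\,dt .
\]

\begin{proposition}\label{prop:series}
The variables $a_1,b_1,a_2,b_2,\dots$ are independent, $a_k$ and $b_k$ are $N(0,\lambda_k)$ with $\lambda_k=1/(\pi^2k^2)$, and
\[
A=\sum_{k\geq1} a_k^2,\qquad B=\sum_{k\geq1} b_k^2,\qquad C=\sum_{k\geq1} a_kb_k .
\]
In particular, $A,B>0$ almost surely.
\end{proposition}

\begin{proof}
Integration by parts gives $a_k=-\frac1{\pi k}\int_0^1\sqrt2\sin(\pi kt)\,dW_1(t)$, and likewise for $b_k$. The functions $\sqrt2\sin(\pi kt)$ are orthonormal, which gives the joint law. The functions $\sqrt2\cos(\pi kt)$ form an orthonormal basis of the mean-zero functions in $L^2[0,1]$, so the three sums are Parseval's identity.
\end{proof}

\subsection{The functions $S$ and $T$}\label{sec22}

As in \cite{ESW}, for $u>0$ we put
\[
S(u)=\sqrt{\frac{u}{\sinh u}},\qquad T(u)=\frac{1-u\coth u}{2u^2},
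\]
with $S(0)=1$. Euler's product $\sinh u/u=\prod_{k\ge1}(1+u^2/(\pi^2k^2))$ and its logarithmic derivative say that
\begin{equation}\label{euler}
S(u)=\prod_{k\geq1}(1+\lambda_ku^2)^{-1/2},\qquad T(u)=-\sum_{k\geq1}\frac1{u^2+\pi^2k^2}.
\end{equation}

\begin{proposition}\label{prop:laplace}
For $u\ge0$ and $k\ge1$,
\begin{equation}\label{laplace}
\expe{e^{-u^2A/2}}=S(u),\qquad \expe{a_k^2\,e^{-u^2A/2}}=\frac{S(u)}{u^2+\pi^2k^2}.
\end{equation}
\end{proposition}

\begin{proof}
Since $a_k$ is $N(0,\lambda_k)$,
\[
\expe{e^{-u^2a_k^2/2}}=(1+\lambda_ku^2)^{-1/2},\qquad \expe{a_k^2\,e^{-u^2a_k^2/2}}=\frac{(1+\lambda_ku^2)^{-1/2}}{u^2+\pi^2k^2}.
\]
Multiply over the independent coordinates, using dominated convergence and Equation (\ref{euler}).
\end{proof}

\section{Obtaining the moments of $\theta$}

Throughout this section, denominators are removed by means of
\begin{equation}\label{recip}
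\frac1x=\int_0^\infty u\,e^{-u^2x/2}\,du,\qquad x>0 .
\end{equation}

\subsection{The Second Moment}\label{sec31}

\begin{theorem}\label{thm:var}
We have
\[
\expe{\theta^2}=\sum_{k\geq1}p_k^2,\qquad\text{where}\qquad p_k=\int_0^\infty\frac{u\,S(u)}{u^2+\pi^2k^2}\,du,
\]
and this sum equals the double integral (\ref{main}).
\end{theorem}

\begin{proof}
Put $U_k=a_k/\sqrt A$ and $V_k=b_k/\sqrt B$. Then $U$ and $V$ are independent, identically distributed unit vectors in $\ell^2$, and $\theta=\sum_kU_kV_k$. Replacing $a_k$ by $-a_k$ preserves the law of $(a_1,a_2,\dots)$ and the value of $A$, so $\expe{U_jU_k}=0$ for $j\ne k$. The partial sums of $\sum_kU_kV_k$ lie in $[-1,1]$, so bounded convergence gives
\[
\expe{\theta^2}=\lim_{N\to\infty}\sum_{j,k\le N}\expe{U_jU_k}\expe{V_jV_k}=\sum_{k\geq1}\left(\expe{U_k^2}\right)^2 .
\]
By Equations (\ref{recip}) and (\ref{laplace}),
\[
\expe{U_k^2}=\expe{\frac{a_k^2}{A}}=\int_0^\infty u\,\expe{a_k^2\,e^{-u^2A/2}}du=p_k .
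\]
This proves the first assertion. For $u_1\neq u_2$, partial fractions and Equation (\ref{euler}) give
\begin{equation}\label{kernel}
\sum_{k\geq1}\frac1{(u_1^2+\pi^2k^2)(u_2^2+\pi^2k^2)}=\frac{T(u_1)-T(u_2)}{u_1^2-u_2^2}.
\end{equation}
Writing each $p_k^2$ as a double integral and summing, we obtain
\[
\expe{\theta^2}=\int_0^\infty\!\!\int_0^\infty u_1u_2\,S(u_1)S(u_2)\,\frac{T(u_1)-T(u_2)}{u_1^2-u_2^2}\,du_1\,du_2 .
\]
Both interchanges involve nonnegative terms and are justified by Tonelli's theorem. The integrand is symmetric, so the integral is twice its value over $u_2<u_1$. This is (\ref{main}).
\end{proof}

\begin{remark}
The proof explains why the apparent singularities of (\ref{main}) at $u_1=0$, $u_2=0$ and $u_1=u_2$ are harmless. The left side of Equation (\ref{kernel}) is continuous, positive and at most $\sum_k(\pi k)^{-4}=1/90$.
\end{remark}

\subsection{The Higher Moments}\label{sec32}

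Following \cite{ESW}, define $s_r(u)$, for $u>0$ and $r\ge1$, by the Taylor expansion at $v=0$
\begin{equation}\label{sr}
\frac u{1+v}\,S\!\left(u\sqrt{\frac{1-v}{1+v}}\right)-\frac u{1-v}\,S\!\left(u\sqrt{\frac{1+v}{1-v}}\right)=\sum_{r\geq1}s_r(u)\,v^{2r-1}.
\end{equation}
We shall prove the following.

\begin{theorem}\label{thm:all}
For every $n\ge1$,
\begin{equation}\label{all}
\expe{\theta^{2n}}=\binom{2n}{n}\frac{2n}{2^{2n}}\sum_{r\geq n}\binom{r-1}{n-1}\int_0^1(1-v^2)^{n-1}v^{2(r-n)}\,dv\int_0^\infty S(u)T(u)s_r(u)\,du .
\end{equation}
\end{theorem}

The point of the proof is that the last integral is the $2r$th moment of
\[
D=\frac{A-B}{A+B}.
\]
Note that $|D|<1$ almost surely, and that $D$ is symmetric because $A$ and $B$ are exchangeable. We first expand the moments of $\theta$ in those of $D$. This expansion is equivalent to \cite[Equation (33)]{Pillai}, which is stated for the eccentricity of the scatter matrix. We use the same binomial series, but compare coefficients instead of passing to polar coordinates.

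\begin{proposition}\label{prop:rot}
For every $n\ge1$,
\[
\expe{\theta^{2n}}=\sum_{r\geq n}\binom{r-1}{n-1}\frac{\binom rn}{\binom{2r}{2n}}\,\expe{D^{2r}} .
\]
\end{proposition}

\begin{proof}
Put $Q=2C/(A+B)$. Then $\theta^2=Q^2/(1-D^2)$, so
\begin{equation}\label{binom}
\theta^{2n}=\sum_{r\geq n}\binom{r-1}{n-1}D^{2r-2n}Q^{2n}.
\end{equation}
Rotating every pair $(a_k,b_k)$ through the same angle preserves their joint law and the value of $A+B$. The rotation with $a_k\mapsto a_k\cos\phi+b_k\sin\phi$ turns $D$ into $D\cos2\phi+Q\sin2\phi$, which therefore has the law of $D$. By homogeneity,
\[
\expe{(xD+yQ)^{2r}}=(x^2+y^2)^r\,\expe{D^{2r}}\qquad\text{for all real }x,y .
\]
Comparing coefficients of $x^{2r-2n}y^{2n}$ gives $\binom{2r}{2n}\expe{D^{2r-2n}Q^{2n}}=\binom rn\expe{D^{2r}}$. Now take expectations in Equation (\ref{binom}), whose terms are nonnegative.
\end{proof}

\begin{proposition}\label{prop:sr}
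For every $r\ge1$, $\displaystyle\int_0^\infty S(u)T(u)s_r(u)\,du=\expe{D^{2r}}$, and the integral converges absolutely.
\end{proposition}

\begin{proof}
Summing the second identity in (\ref{laplace}) over $k$ gives
\begin{equation}\label{ST}
S(u)T(u)=-\expe{A\,e^{-u^2A/2}},\qquad\text{and hence}\qquad\int_0^\infty u\,|S(u)T(u)|\,du=1
\end{equation}
by Equation (\ref{recip}). For complex $|v|<1$, put
\[
h(u,v)=\frac u{1+v}\,\expe{\exp\left(-\frac{u^2}2\,\frac{1-v}{1+v}\,B\right)} .
\]
Since $(1-v)/(1+v)$ has positive real part, $h$ is holomorphic in $v$ and $|h(u,v)|\le u/(1-|v|)$. For real $v$, the left side of Equation (\ref{sr}) is $h(u,v)-h(u,-v)$. Cauchy's estimate on $|v|=1/2$ therefore gives $|s_r(u)|\le2^{2r+1}u$. By (\ref{ST}), we may multiply Equation (\ref{sr}) by $S(u)T(u)$ and integrate term by term when $-1/2<v<1/2$.

For such $v$, the independence of $A$ and $B$ and Equations (\ref{ST}) and (\ref{recip}) give
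\[
\int_0^\infty S(u)T(u)h(u,v)\,du=-\expe{\frac A{(1+v)A+(1-v)B}}=-\frac12\,\expe{\frac{1+D}{1+vD}} .
\]
Subtracting the same identity at $-v$, and using the symmetry of $D$, we find
\[
\sum_{r\geq1}v^{2r-1}\int_0^\infty S(u)T(u)s_r(u)\,du=\expe{\frac{vD(1+D)}{1-v^2D^2}}=\sum_{r\geq1}v^{2r-1}\,\expe{D^{2r}} .
\]
Comparing coefficients finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Propositions \ref{prop:rot} and \ref{prop:sr}, only the constants remain to be matched. Put $m=r-n$. The Beta integral gives
\[
\int_0^1(1-v^2)^{n-1}v^{2m}\,dv=2^{n-1}(n-1)!\,\frac{(2m-1)!!}{(2r-1)!!},
\]
where $(-1)!!=1$. Since $(2j)!=2^j\,j!\,(2j-1)!!$, it follows that
\[
\binom{2n}n\frac{2n}{2^{2n}}\int_0^1(1-v^2)^{n-1}v^{2m}\,dv=\frac{(2n-1)!!\,(2m-1)!!}{(2r-1)!!}=\frac{\binom rn}{\binom{2r}{2n}}. \qedhere
\]
\end{proof}

\begin{remark}
In the arXiv version of \cite{ESW}, the last integrand in Equation (\ref{all}) is printed as $2S(u)T(u)s_r(u)$. That factor of $2$ must be deleted. It arises in their \S3.2, at the substitution $u_1=u\sqrt{1+v}$, $u_2=u\sqrt{1-v}$, under which
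\[
\sqrt{(u_1^2-u_2^2)^2-z^2(u_1^2+u_2^2)^2}=2u^2\sqrt{v^2-z^2}
\]
and the $2$ on the right is lost. It is lost again, in the opposite direction, when the substitution is reversed, so (\ref{main}) is correct as printed. As a check, \cite[Equations (9) and (34)]{Pillai} give $\expe{D^2}=\frac54-\frac78\zeta(3)\approx.198$. With the extra factor, the first term of the positive series for $\expe{\theta^2}$ would already exceed $.2405$.
\end{remark}

\subsection{Recovering the Joint Transform}\label{sec33}

The proofs in \cite{ESW} pass through two theorems about the function
\[
F(\beta_1,\beta_2,z)=\expe{\exp\left(z\beta_1\beta_2C-\tfrac12\beta_1^2A-\tfrac12\beta_2^2B\right)},\qquad \beta_1,\beta_2\ge0,\quad -1\le z\le1 .
\]
We have not needed them, but both follow quickly from \S\ref{sec2}. The arguments in this subsection are essentially those of \cite{ERZ} and are included for completeness.

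\begin{theorem}
We have $F(\beta_1,\beta_2,z)=S(c^+)S(c^-)$, where $c^\pm\ge0$ and
\[
(c^\pm)^2=\tfrac12\left(\beta_1^2+\beta_2^2\pm\sqrt{(\beta_1^2-\beta_2^2)^2+4z^2\beta_1^2\beta_2^2}\right).
\]
Moreover, for $-1<z<1$,
\begin{equation}\label{gen}
\sum_{n\geq1}\frac{z^{2n}}{2n}\,\expe{\theta^{2n}}\frac{(n!)^22^{2n}}{(2n)!}=\int_0^\infty\frac{d\beta_1}{\beta_1}\int_0^\infty\frac{d\beta_2}{\beta_2}\;z\,\frac{\partial F}{\partial z}(\beta_1,\beta_2,z).
\end{equation}
\end{theorem}

\begin{proof}
The exponent in $F$ is $-\frac12\sum_kq(a_k,b_k)$, where $q(x,y)=\beta_1^2x^2-2z\beta_1\beta_2xy+\beta_2^2y^2$ is a nonnegative quadratic form with eigenvalues $(c^\pm)^2$. A rotation diagonalizes $q$ and preserves the joint law of the pairs $(a_k,b_k)$. Hence $F=\expe{e^{-(c^+)^2A/2-(c^-)^2B/2}}=S(c^+)S(c^-)$.

Replacing $W_2$ by $-W_2$ changes the sign of $C$ and fixes $A$ and $B$. We may therefore replace $e^{z\beta_1\beta_2C}$ in $F$ by $\cosh(z\beta_1\beta_2C)$, which gives
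\[
F(\beta_1,\beta_2,z)=\sum_{n\geq0}\frac{(z\beta_1\beta_2)^{2n}}{(2n)!}\,\expe{C^{2n}e^{-\beta_1^2A/2-\beta_2^2B/2}} .
\]
This power series in $z$ has nonnegative coefficients and converges at $z=1$, so it can be differentiated term by term for $|z|<1$. Since $\int_0^\infty\beta^{2n-1}e^{-\beta^2x/2}\,d\beta=2^{n-1}(n-1)!\,x^{-n}$, Tonelli's theorem turns the right side of Equation (\ref{gen}) into
\[
\sum_{n\geq1}\frac{2n\,z^{2n}}{(2n)!}\left(2^{n-1}(n-1)!\right)^2\expe{\frac{C^{2n}}{A^nB^n}},
\]
which is the left side.
\end{proof}

\subsection{Open Problems}

The proof of Theorem \ref{thm:var} treats the two paths separately, whereas Proposition \ref{prop:rot} requires them to have the same covariance. It would be useful to have an equally short formula for the higher moments when the covariances differ. We also do not know whether $\sum_kp_k^2$ has a closed form.

\end{document}
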